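# Polynomial-size linear sketches for arbitrary tensor network contractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heddes, Nunes, Givargis and Nicolau approximate any tensor network with $t$ contractions, to within $\varepsilon$ times the product of the Frobenius norms, using linear sketches of size $O(3^t/\varepsilon^2)$ per tensor. They obtain polynomial dependence on $t$ only for acyclic networks. We remove the exponential dependence for all networks. Our linear sketch has size $\mathrm{poly}(t)/\varepsilon^2$, fast updates, and a polynomial-time decoder. An $\Omega(t^2/\varepsilon^2)$ lower bound shows that this size is optimal up to the degree of the polynomial. If the tensors can be read one after another, space $O(t/\varepsilon^2)$ suffices for every network.

## 1. Introduction

### The problem

Let $G=([p],E)$ be a simple graph with $t$ edges and no isolated vertices, so $p\le 2t$. Vertex $v$ has incident edges $\partial v$ and degree $q_v$. Put $\Delta=\max_v q_v$. Each vertex carries a real tensor $X_v$ with one mode of size $n$ per incident edge. Define
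$$
T(X)=\sum_{i\in[n]^E}\ \prod_{v=1}^p X_v(i_{\partial v}),\qquad \nu(X)=\prod_{v=1}^p\|X_v\|.
$$
Throughout, $\|\cdot\|$ is the Euclidean (Frobenius) norm. An *$(\varepsilon,\delta)$-approximation* is a random number $\widehat T$ with $|\widehat T-T(X)|\le\varepsilon\nu(X)$ with probability at least $1-\delta$. We assume $\varepsilon,\delta\in(0,1/2)$.

This is the normal form of [1, §4.1], in which shared modes are copied, parallel edges are merged, and traces within a single tensor are taken first. Norms always refer to this normal form.

We count space in words of $O(\log(nt/\varepsilon))$ bits or real numbers. Real arithmetic, square roots and uniform random draws have unit cost. The notation $\widetilde O$ hides factors polylogarithmic in $nt/\varepsilon$.

### Previous results

Let $N=\sum_v\mathrm{nnz}(X_v)$. The main theorem of Heddes, Nunes, Givargis and Nicolau [1] gives an $(\varepsilon,\delta)$-approximation in time $O((pm\log m+tN)\log\frac1\delta)$ and space $O(pm\log\frac1\delta)$, where

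- $m=\Theta(3^t/\varepsilon^2)$ for general networks;
- $m=\Theta(t/\varepsilon^2)$ for acyclic networks.

Their general algorithm is a linear sketch, so it supports *turnstile streams*: arbitrarily interleaved additive updates to the entries. Their acyclic algorithm reads the tensors from the leaves to the root.

The earlier sketches [2, 3] are exponential in $t$ even for acyclic networks. Hashing each mode separately, as in [4], is exponential in $\Delta$. We know of no previous sketch of size polynomial in $t$ for all networks.

### New results

**Theorem 1 (main theorem).** Let $G$ be any network and let $\Lambda=\min\{\log(2/\varepsilon),\,\Delta\log(2t)\}$. There are random matrices $S_1,\dots,S_p$, drawn jointly and independently of the data, and a decoder that computes an $(\varepsilon,\delta)$-approximation of $T(X)$ from $S_1X_1,\dots,S_pX_p$. They have the following properties.

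1. $S_v$ has $O(q_v^2\,t^7\Lambda^2\varepsilon^{-2}\log\frac1\delta)$ rows. The total space, including random seeds and the decoder's workspace, is
$$
O\!\left(\frac{\Delta\,t^8\Lambda^2}{\varepsilon^2}\log\frac1\delta\right)\ \le\ \frac{\mathrm{poly}(t)}{\varepsilon^2}\log\frac1\delta .
$$
2. An update to an entry of $X_v$ takes time $\widetilde O(q_v^2\log\frac1\delta)$.
3. Decoding takes time $\mathrm{poly}(t/\varepsilon)\log\frac1\delta$.

The next theorem is much simpler. It improves the time and space bounds in both cases of the theorem of [1] when turnstile updates are not needed.

**Theorem 2.** Suppose the nonzero entries are listed tensor by tensor, each entry once, with the tensors in any order. For every network, one pass yields an $(\varepsilon,\delta)$-approximation in space $O(t\varepsilon^{-2}\log\frac1\delta)$ and expected time
$$
O\Big(\sum_v q_v\,\mathrm{nnz}(X_v)+t\varepsilon^{-2}\log\tfrac1\delta\Big).
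$$

No linear sketch achieves this space bound in general.

**Theorem 3.** Suppose $G$ has a matching with $\mu$ edges, $\varepsilon\le1/10$, and $n\ge400\mu/\varepsilon^2$. Any data-independent random linear sketch of $(X_1,\dots,X_p)$ that yields an $(\varepsilon,1/4)$-approximation on every input has $\Omega(\mu^2/\varepsilon^2)$ rows. For paths and cycles this is $\Omega(t^2/\varepsilon^2)$.

For constant $\delta$, the bounds compare as follows.

| Result | Networks | Access to the input | Total space |
|---|---|---|---|
| [1] | all | linear sketch | $O(p\,3^t/\varepsilon^2)$ |
| **Theorem 1** | all | linear sketch | $\mathrm{poly}(t)/\varepsilon^2$ |
| **Theorem 3** | paths, cycles | linear sketch | $\Omega(t^2/\varepsilon^2)$ |
| [1] | acyclic | leaves to root | $O(pt/\varepsilon^2)$ |
| **Theorem 2** | all | tensor by tensor | $O(t/\varepsilon^2)$ |

The polynomial in Theorem 1 is large, so the sketch of [1] remains preferable for small $t$. That sketch also has update time $O(q_v)$ per repetition, and its decoding time depends more mildly on $\varepsilon$.

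### Outline of the proof of Theorem 1

The estimator of [1] is multilinear in the sketches, whereas ours is not. From the sketch of $X_v$ we recover a low-rank tensor train $Y_v$. A network of trains can be contracted approximately by sampling, whatever its graph.

The residual $X_v-Y_v$ may have large Frobenius norm. However, it is a sum of $q_v$ pieces, each of which is small as an operator across one cut of its modes. A network containing two such pieces has value of second order in this smallness. It therefore suffices to estimate $T(Y)$ and the terms that are linear in the residuals.

This gives a sketch of size $\mathrm{poly}(t,n)/\varepsilon^2$. Hashing the edges and applying multilevel Monte Carlo removes the dependence on $n$ while keeping the factor $\varepsilon^{-2}$.

## 2. Contraction by sampling

The following sampler is a sequential form of length-squared sampling [5]. For $0/1$ tensors, comparable estimators that use an index on the data are known from join sampling [6].

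Write an index of $X_v$ as $(a_v,b_v)$. Here $a_v$ labels the edges to smaller vertices and $b_v$ labels the edges to larger vertices. Put $w_v(a)=\sum_bX_v(a,b)^2$.

Process $v=1,\dots,p$ in order. When $v$ is reached, $a_v$ has already been chosen. If $w_v(a_v)=0$, stop and output $Z=0$. Otherwise draw $b_v$ with probability $X_v(a_v,b_v)^2/w_v(a_v)$. After the last vertex we have an assignment $i\in[n]^E$, and we output
$$
Z=\prod_v\frac{w_v(a_v)}{X_v(a_v,b_v)}.
$$
The procedure also makes sense when there are isolated vertices, whose tensors are scalars.

**Lemma 1.** For every scalar- or vector-valued function $f$,
$$
\mathbb E[Zf(i)]=\sum_i f(i)\prod_vX_v(i_{\partial v}),\qquad\text{and}\qquad \mathbb EZ^2\le\nu(X)^2 .
$$
In particular, $\mathbb EZ=T(X)$ and $|T(X)|\le\nu(X)$.

*Proof.* An assignment whose $p$ entries are all nonzero is drawn with probability $\pi(i)=\prod_vX_v(a_v,b_v)^2/w_v(a_v)$. No other complete assignment is drawn. For such an assignment, $\pi Z=\prod_vX_v(a_v,b_v)$ and $\pi Z^2=\prod_vw_v(a_v)$. The first identity gives the expectation. Each edge label occurs in exactly one $a_v$, so
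$$
\mathbb EZ^2\le\sum_i\prod_vw_v(a_v)=\prod_v\sum_aw_v(a)=\nu(X)^2.\qquad\blacksquare
$$

**Proof of Theorem 2.** Number the tensors in order of arrival. By Lemma 1, a median of means of $s=O(\varepsilon^{-2}\log\frac1\delta)$ independent samples suffices. We run the samples in parallel, using $O(t)$ words each.

When $X_v$ arrives, put the values $a_v$ of the surviving samples in a hash table. Read $X_v$ in blocks of $s$ entries. In each block, keep the entries whose value of $a$ is in the table, and group them by $a$. For each group, build in linear time an alias table for sampling proportionally to the squared entries.

Let $\beta(a)$ be the sum of squares of a group. Let $W(a)$ be the running total of $\beta(a)$, including the current block. Independently, each sample with $a_v=a$ replaces its candidate entry, with probability $\beta(a)/W(a)$, by a draw from the group.

By induction, the candidates are independent and are distributed proportionally to the squared entries read so far. At the end $W(a)=w_v(a)$, as required. Each block costs $O(q_vs)$ space and expected time, so $X_v$ costs expected time $O(q_v(\mathrm{nnz}(X_v)+s))$. Sum over $v$, using $\sum_v q_v=2t$. $\blacksquare$

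A *train of rank at most $r$* is a tensor given in the form $Y(i_1,\dots,i_q)=G_1(i_1)\cdots G_q(i_q)$. Each $G_j(i)$ is a matrix with at most $r$ rows and columns. The first factor is a row vector and the last is a column vector.

For a network $Y$, define the *environment* $\Phi_v$ of $v$ by
$$
\langle A,\Phi_v\rangle=T(Y_1,\dots,Y_{v-1},A,Y_{v+1},\dots,Y_p)\quad\text{for all }A .
$$

**Lemma 2.** Let $Y_1,\dots,Y_p$ be trains of rank at most $r$ with mode size $d$. In time $\mathrm{poly}(t,d,r)$ and extra space $O(r^2+td)$, one can sample:

- a scalar $Z_0$ with $\mathbb EZ_0=T(Y)$ and $\mathbb EZ_0^2\le\prod_u\|Y_u\|^2$;
- for any $v$, a rank-one tensor $Z_v$ with $\mathbb EZ_v=\Phi_v$ and $\mathbb E\|Z_v\|^2\le\prod_{u\ne v}\|Y_u\|^2$.

*Proof.* Fix some of the indices of a train. The sum of squares over the remaining indices equals $H_q$, where
$$
H_0=1,\qquad H_j=\sum_{\text{allowed }i}G_j(i)^{\top}H_{j-1}G_j(i).
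$$
So we can compute $w_v(a)$ and draw $b_v$ one coordinate at a time. Lemma 1 gives $Z_0$.

For $Z_v$, let $i$ be an assignment to the edges of $G-v$. Since $G$ is simple, $i$ leaves exactly one mode of each neighbour $u$ of $v$ unassigned. It therefore selects a fibre $y_u(i)\in\mathbb R^d$ of $Y_u$. Define a network on $G-v$ by $\bar Y_u(i)=\|y_u(i)\|$ for the neighbours of $v$, and $\bar Y_u=Y_u$ for the other vertices. Then $\|\bar Y_u\|=\|Y_u\|$, and, omitting zero terms,
$$
\Phi_v=\sum_i\Big(\prod_{u\ne v}\bar Y_u(i)\Big)f(i),\qquad f(i)=\bigotimes_{u\sim v}\frac{y_u(i)}{\|y_u(i)\|}.
$$
Run the sampler on $\bar Y$ and return $Z_v=Zf(i)$. Partial sums of squares of $\bar Y_u$ are partial sums of squares of $Y_u$, so this is efficient. Since $\|f(i)\|=1$, Lemma 1 gives both claims. $\blacksquare$

## 3. Sketching tools

A *CountSketch* [7] with $m$ rows is a matrix $C$ whose column $a$ has a single nonzero entry, a sign $s(a)$ in row $h(a)$. The signs are uniform and 4-wise independent. The buckets $h(a)$ are uniform, pairwise independent, and independent of the signs.

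**Lemma 3.** For fixed matrices $A,B$ and a fixed vector $z$ of compatible sizes:

- (a) $\mathbb E[C^\top C\mid h]=I$.
- (b) $\mathbb E\|A(C^\top C-I)z\|^2\le\frac2m\|A\|^2\|z\|^2$.
- (c) $\mathbb E\big[\|CA\|^2\|CB\|^2\big]\le(1+\frac2m)\|A\|^2\|B\|^2$.

*Proof.* For any matrix $M$,
$$
\langle C^\top C-I,M\rangle=\sum_{a<b}s(a)s(b)\,\mathbf 1[h(a)=h(b)]\,(M_{ab}+M_{ba}).
$$
Given $h$, the terms have mean zero and are uncorrelated. This proves (a) and bounds the second moment of the sum by $\frac2m\|M\|^2$. Applying this bound to each row of $A$ gives (b). Taking $M=AA^\top$ gives $\mathbb E\|CA\|^4\le(1+\frac2m)\|A\|^4$, and (c) follows by Cauchy–Schwarz. $\blacksquare$

On large domains we take $m$ to be a power of two and use the standard constructions. Embed the domain in a field $\mathbb F_{2^w}$ with $2^w\ge m$. Let $h$ be a truncated random affine map. Let
$$
s(x)=(-1)^{\langle\sigma,(1,x,x^3)\rangle},\qquad \sigma\text{ uniform in }\mathbb F_2^{2w+1}. \tag{1}
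$$
This is the BCH construction of 4-wise independent signs [8]. The seeds have $O(w)$ bits, and evaluation takes time nearly linear in $w$.

The next lemma maintains many pairwise independent copies of a sketch for the price of one update. It is a Walsh–Hadamard version of Pagh's Fourier technique [9].

**Lemma 4 (replicas).** For $\sigma\in\mathbb F_2^w$, let $S_\sigma$ be a matrix whose $i$th column is $(-1)^{\langle\sigma,\varphi(i)\rangle}s_i$, where $\varphi(i)$ and the vector $s_i$ do not depend on $\sigma$. Let $K=2^\kappa$. Draw $\sigma_0\in\mathbb F_2^w$ and $\Gamma\in\mathbb F_2^{\kappa\times w}$ uniformly, and put $\sigma_\omega=\sigma_0+\Gamma^\top\omega$ for $\omega\in\mathbb F_2^\kappa$.

Then the $K$ seeds $\sigma_\omega$ are uniform and pairwise independent. Every $S_{\sigma_\omega}x$ can be recovered from the $K$ blocks
$$
y_c=\sum_{i:\ \Gamma\varphi(i)=c}x_i\,(-1)^{\langle\sigma_0,\varphi(i)\rangle}s_i,\qquad c\in\mathbb F_2^\kappa .
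$$
An update to $x_i$ changes only one block.

*Proof.* For $\omega\ne\omega'$, the difference $\sigma_\omega-\sigma_{\omega'}=\Gamma^\top(\omega-\omega')$ is uniform, and $\sigma_\omega$ is uniform given $\Gamma$. For recovery, note that $S_{\sigma_\omega}x=\sum_c(-1)^{\langle\omega,c\rangle}y_c$. $\blacksquare$

We next need a sketch that estimates inner products with trains. Sketching one mode at a time follows Ahle et al. [10]. Averaging many narrow chains is also the design of [11].

**Lemma 5 (chain sketch).** Let $K$ be a power of two. There is a linear sketch of $x\in\mathbb R^{n_1\times\dots\times n_k}$ with $2kK$ rows, a seed of $O(k\sum_jn_j)$ words, and update time $O(k)$. It implicitly defines a tensor $\hat x$ such that
$$
\mathbb E\hat x=x,\qquad \mathbb E\langle z,\hat x-x\rangle^2\le\frac3K\|z\|^2\|x\|^2\quad\text{for every fixed }z .
$$
If $z$ is a train of rank at most $r$, then $\langle z,\hat x\rangle$ can be computed in time $\mathrm{poly}(k,K,r,\max_j n_j)$ and extra space $O(kr)$.

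*Proof.* Let $m=2k$. Take independent CountSketches $C_j:\mathbb R^m\otimes\mathbb R^{n_j}\to\mathbb R^m$, stored as fully random tables. Let $L_0$ be the first basis vector of $\mathbb R^m$, and put
$$
L_j=C_j(L_{j-1}\otimes I_{n_j}),\qquad L=L_k .
$$
Thus $Lx$ is obtained from $L_0\otimes x$ by applying the maps $C_j\otimes I$ in turn. Using Lemma 3(a) and (c) at each step gives
$$
\mathbb E[L^\top L\mid\text{buckets}]=I,\qquad
\mathbb E\big[\|Lz\|^2\|Lx\|^2\big]\le(1+\tfrac1k)^k\|z\|^2\|x\|^2\le3\|z\|^2\|x\|^2 .
$$

Each column of $L$ is a signed basis vector. Its sign is the product of $k$ table entries, whose positions depend only on the column and the buckets. So Lemma 4 applies, with $\sigma$ the list of all sign bits. Maintain $K$ replicas $L_\omega x$ and put
$$
\hat x=\frac1K\sum_\omega L_\omega^\top L_\omega x .
$$
An update needs $k$ table lookups and $k$ exclusive-ors of columns of $\Gamma$.

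Given the buckets, the numbers $\langle L_\omega z,L_\omega x\rangle$ are pairwise independent with mean $\langle z,x\rangle$. The mean squared error of their average is therefore at most $\frac1K\mathbb E\langle Lz,Lx\rangle^2\le\frac3K\|z\|^2\|x\|^2$.

For a train $z$, compute $L_\omega z$ from left to right. After step $j$ we hold $L_j$ applied to the product of the first $j$ factors of $z$, which is a matrix of size at most $m\times r$. Process the replicas one at a time. $\blacksquare$

## 4. A train plus small pieces

For a tensor $R$ of order $q$ and $0\le j\le q$, let $R^{(j)}$ be the matrix whose rows are indexed by the first $j$ modes and whose columns are indexed by the others.

**Definition.** A random tensor $R$ is *$\lambda$-small* if, for some fixed $j$,
$$
\mathbb E\big[(R^{(j)})^\top R^{(j)}\big]\preceq\lambda I .
$$

The algorithm below is a sketched version of the standard left-to-right construction of a train; see [12] and its references. The usual guarantee compares the Frobenius error with that of the best low-rank train, which is of no use for arbitrary tensors. We prove a different guarantee. The idea that a small train can capture all correlations with product tensors also appears in agnostic quantum tomography [13].

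**Lemma 6.** Let $X\in(\mathbb R^d)^{\otimes q}$, where $d$ and $r\ge2$ are powers of two, and let $K=r^2d$. From a linear sketch of $X$ with at most $2q^2K$ rows, one can compute in time $\mathrm{poly}(q,d,r)$ a train $Y$ of rank at most $r$ such that:

- (a) both $\mathbb E\|Y\|^2$ and $\mathbb E\|X-Y\|^2$ are at most $(1+3/r)\|X\|^2$;
- (b) $X-Y=R_1+\dots+R_q$, where each $R_j$ is $(8\|X\|^2/r)$-small.

*Proof.* All bounds are homogeneous, so take $\|X\|=1$.

*The sketch.* For $1\le j<q$, let $\Omega_j$ be a CountSketch with $r$ rows on the domain $[d]^{q-j}$. Put
$$
B_j=X^{(j)}\Omega_j^\top .
$$
View $B_j$ as a tensor with $j$ modes of size $d$ and one of size $r$, and store its chain sketch with parameter $K$. Also store a chain sketch of $X$. All these random choices are independent. Write $\hat B_j$ and $\hat X$ for the estimates given by Lemma 5.

*The decoder.* Start with the $1\times1$ matrix $U_0=1$. For $j=1,\dots,q$, put $V_j=U_{j-1}\otimes I_d$. If $j<q$, continue as follows.

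1. Compute the matrix $V_j^\top\hat B_j$, which has at most $rd$ rows and exactly $r$ columns.
2. Let the columns of $Q_j$ be an orthonormal basis of its column space. If that space is zero, use any one unit vector.
3. Put $U_j=V_jQ_j$.

Output $Y=V_qV_q^\top\hat X$.

All $U_j$ and $V_j$ have orthonormal columns. They are stored implicitly through the matrices $Q_j$, and each of their columns is a train of rank at most $r$. Hence every entry of $V_j^\top\hat B_j$ and of $V_q^\top\hat X$ can be computed by Lemma 5. The output is a train with factors $Q_1,\dots,Q_{q-1},V_q^\top\hat X$.

*The pieces.* Define
$$
R_j^{(j)}=(V_jV_j^\top-U_jU_j^\top)X^{(j)}\quad(j<q),\qquad R_q=V_qV_q^\top(X-\hat X).
$$
We have $V_1=I$ and $V_{j+1}V_{j+1}^\top=U_jU_j^\top\otimes I_d$. So the first $q-1$ pieces telescope to $X-V_qV_q^\top X$, and all $q$ pieces sum to $X-Y$.

The matrix $V_q$ is independent of $\hat X$ and has at most $rd$ columns. Given $V_q$, Lemma 5 shows that $R_q$ has mean zero and
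$$
\mathbb E\|R_q\|^2\le3rd/K=3/r .
$$
Since $R_q^{(q)}$ has one column, $R_q$ is $(3/r)$-small. Part (a) follows from the identities $Y=V_qV_q^\top X-R_q$ and $X-Y=(I-V_qV_q^\top)X+R_q$, because the cross terms have mean zero.

Now let $j<q$ and fix a unit vector $z$. The norm $\|R_j^{(j)}z\|$ is the distance from $V_j^\top X^{(j)}z$ to the column space of $Q_j$. That space contains $V_j^\top\hat B_j\Omega_jz$. Therefore
$$
\|R_j^{(j)}z\|\le\big\|V_j^\top X^{(j)}(I-\Omega_j^\top\Omega_j)z+V_j^\top(B_j-\hat B_j)\Omega_jz\big\| .
$$
Multiplication by $V_j^\top$ does not increase norms. So by Lemma 3(b), the first summand has expected squared norm at most $2/r$.

Condition on $V_j$ and $\Omega_j$, which are independent of the randomness in the $j$th chain sketch. The second summand then has mean zero. It has at most $rd$ coordinates, each of the form $\langle y\otimes\Omega_jz,\,B_j-\hat B_j\rangle$ for a column $y$ of $V_j$. By Lemma 5 and then Lemma 3(c), its expected squared norm is at most
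$$
\frac{3rd}K\,\mathbb E\big[\|\Omega_jz\|^2\|B_j\|^2\big]\le\frac3r\Big(1+\frac2r\Big)\le\frac6r .
$$
The cross term has mean zero, so $\mathbb E\|R_j^{(j)}z\|^2\le8/r$. This holds for every fixed unit vector $z$, which proves (b). $\blacksquare$

From now on, **the modes at each vertex are ordered by increasing label of the neighbour.** This common order lets us use the cuts at two vertices simultaneously. The proof sweeps across the network, as in Arad and Landau [14], but places the two vertices at their cuts.

**Lemma 7.** Let all modes have size $d$, and let $u\ne v$. Suppose $A_u$ and $A_v$ are independent $\lambda$-small random tensors, and the other tensors $A_w$ are fixed. Then
$$
\mathbb E\,T(A)^2\le d^2\lambda^2\prod_{w\ne u,v}\|A_w\|^2 .
$$

*Proof.* First suppose that $u$ and $v$ are not adjacent. We prove the bound without the factor $d^2$.

Let $j_u$ and $j_v$ be the cuts that witness smallness. Give each $w\ne u,v$ the position $x_w=w$. Give $u$ a non-integer position $x_u$ such that exactly $j_u$ of its neighbours have smaller position. Choose $x_v\ne x_u$ in the same way. These choices do not interfere, since neither vertex is a neighbour of the other.

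Contract the vertices in order of decreasing position. At each stage, the contracted part is a vector $\psi$ indexed by the edges between processed and unprocessed vertices. Initially $\psi=1$, and finally $\psi=T(A)$.

Processing $w$ replaces $\psi$ by $(M_w\otimes I)\psi$, up to a permutation of modes. Here $M_w$ is $A_w$ viewed as a matrix, with columns indexed by the edges to processed vertices and rows indexed by its other edges. For $w\ne u,v$, this multiplies $\|\psi\|$ by at most $\|A_w\|$.

By the choice of $x_u$, we have $M_u=A_u^{(j_u)}$. The current vector $\psi$ is independent of $A_u$, so
$$
\mathbb E\big[\|(M_u\otimes I)\psi\|^2\mid\psi\big]=\psi^\top\big(\mathbb E[M_u^\top M_u]\otimes I\big)\psi\le\lambda\|\psi\|^2 .
$$
The same holds at $v$. Multiplying these factors proves the non-adjacent case.

If $uv$ is an edge, write $T(A)=\sum_{c=1}^dT_c$, where $T_c$ fixes the label of that edge to $c$. Each $T_c$ is a contraction on the graph with the edge $uv$ deleted, with $A_u$ and $A_v$ replaced by slices.

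A slice of a $\lambda$-small tensor is $\lambda$-small. Indeed, deleting rows of a matrix $M$ decreases $M^\top M$ in the semidefinite order, and deleting columns passes to a principal submatrix. Apply the non-adjacent case to each $T_c$, and use $(\sum_cT_c)^2\le d\sum_cT_c^2$. $\blacksquare$

## 5. Networks with small modes

**Proposition 8.** Let all modes have size $d$, a power of two, and let $0<\eta\le1$. There are linear sketches, with $O(q_v^2t^4d^3\eta^{-2})$ rows at vertex $v$, and a randomized decoder with output $F$ such that
$$
\mathbb E(F-T(X))^2\le\eta^2\nu(X)^2 .
$$
The seeds and workspace fit in $O(\sum_vq_v^2t^4d^3\eta^{-2})$ words. An update to $X_v$ takes time $q_v^2\,\mathrm{polylog}(td/\eta)$. Decoding takes time $\mathrm{poly}(td/\eta)$.

If $\eta^{-2}\ge d^\Delta$, the sketches can be taken deterministic and $F$ unbiased.

*Proof.* If $\eta^{-2}\ge d^\Delta$, store every tensor explicitly and average $\lceil\eta^{-2}\rceil$ samples from Lemma 1.

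Otherwise, let $r$ be the least power of two with $r\ge40t^2d/\eta$, and let $K=r^2d$. Independently for each $v$, store two sketches:

- the sketch of Lemma 6, which yields a train $Y_v$;
- a further, independent chain sketch with parameter $K$, which yields an estimate $\widetilde X_v$ of $X_v$.

For $v=0,1,\dots,p$, let $\bar Z_v$ be the average of $r^2$ independent samples $Z_v$ from Lemma 2, applied to $Y$. Output
$$
F=\bar Z_0+\sum_{v=1}^p\langle\widetilde X_v-Y_v,\bar Z_v\rangle .
$$
This is a plug-in estimate with a first-order correction, like the one-step estimators of statistics.

*Error.* By homogeneity, take $\|X_v\|=1$ for all $v$. Put $D_v=X_v-Y_v$, and write $|\xi|_2=(\mathbb E\xi^2)^{1/2}$ for a random scalar $\xi$.

Since $r\ge3p$, we have $(1+3/r)^p<3$. By Lemma 6(a) and independence, any product of factors $\|Y_w\|^2$ or $\|D_w\|^2$ over distinct vertices therefore has expectation at most $3$.

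Telescoping twice gives the exact identity
$$
T(X)=T(Y)+\sum_v\langle D_v,\Phi_v\rangle+\rho,
$$
where
$$
\rho=\sum_{u<v}T(Y_1,\dots,Y_{u-1},D_u,Y_{u+1},\dots,Y_{v-1},D_v,X_{v+1},\dots,X_p).
$$
In each term of $\rho$, split $D_u$ and $D_v$ using Lemma 6(b). Condition on the other tensors and apply Lemma 7 with $\lambda=8/r$. Since $\sum_{u<v}q_uq_v\le2t^2$, we obtain
$$
|\rho|_2\le2t^2\cdot\frac{8d}r\cdot\sqrt3\le\frac{28t^2d}r .
$$

Next, write
$$
F-T(X)=(\bar Z_0-T(Y))+\sum_v\langle\widetilde X_v-X_v,\bar Z_v\rangle+\sum_v\langle D_v,\bar Z_v-\Phi_v\rangle-\rho .
$$
Conditioning on $Y$ and using Lemma 2 gives
$$
|\bar Z_0-T(Y)|_2\le\frac{\sqrt3}r,\qquad|\langle D_v,\bar Z_v-\Phi_v\rangle|_2\le\frac{\sqrt3}r .
$$
The tensor $\bar Z_v$ is independent of $\widetilde X_v$, and $\mathbb E\|\bar Z_v\|^2\le3$. So Lemma 5 gives
$$
|\langle\widetilde X_v-X_v,\bar Z_v\rangle|_2\le\frac3{\sqrt K}\le\frac3r .
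$$
Altogether,
$$
|F-T(X)|_2\le\frac{2+5p+28t^2d}r\le\frac{40t^2d}r\le\eta .
$$

*Resources.* Vertex $v$ has $q_v+1$ chain sketches. Each uses $O(q_vK)$ words including its seed, and $K=O(t^4d^3\eta^{-2})$. An update evaluates $q_v-1$ CountSketches on keys of $O(q_v\log d)$ bits and makes $q_v+1$ chain updates.

The train $Y_v$ and its construction use $O(q_vr^2d)$ words. The decoder never forms $\bar Z_v$. It draws the rank-one samples one at a time, and evaluates their inner products with $\widetilde X_v$ by Lemma 5 and with $Y_v$ directly. $\blacksquare$

## 6. Proof of Theorem 1

We construct an estimate with
$$
\mathbb E(\widehat T-T(X))^2\le\varepsilon^2\nu(X)^2. \tag{2}
$$
The theorem then follows by using accuracy $\varepsilon/2$ and taking the median of $O(\log\frac1\delta)$ independent copies.

**Hashing the edges.** Let $d$ be a power of two with $2t\le d<4t$. For each edge $e$, take an independent CountSketch $C_e:\mathbb R^n\to\mathbb R^d$ with signs of the form (1). Let $h$ collect all the bucket functions and $\sigma$ all the sign seeds. Put
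$$
X_v^\sigma=\Big(\bigotimes_{e\in\partial v}C_e\Big)X_v .
$$
Then
$$
\mathbb E[T(X^\sigma)\mid h]=T(X),\qquad\mathbb E\,\nu(X^\sigma)^2\le(1+2/d)^t\nu(X)^2\le3\nu(X)^2. \tag{3}
$$
For the first claim, note that $T(X^\sigma)$ is the original contraction with $C_e^\top C_e$ inserted on each edge, and use Lemma 3(a). For the second, hash the edges one at a time, applying Lemma 3(c) to the two endpoint tensors.

The hashed network is unbiased, but its variance may be of order $\nu(X)^2$. Evaluating $\varepsilon^{-2}$ copies, each to accuracy $\varepsilon$, would cost $\varepsilon^{-4}$. We use multilevel Monte Carlo [15] instead.

**The levels.** Let $J$ be the least integer with $4^J\ge\min\{6/\varepsilon^2,\,d^\Delta\}$. Then $J+1=O(\Lambda)$.

For $0\le\ell\le J$, draw once and for all the sketch matrices $P_{\ell,v}$ of Proposition 8 with $\eta=2^{-\ell}$. They are independent of $h$ and $\sigma$. If $4^J\ge d^\Delta$, use the deterministic, unbiased version at level $J$.

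Let $F_\ell(\sigma)$ be the decoder's output on $(P_{\ell,v}X_v^\sigma)_v$. Every run of the decoder uses fresh random coins. Put $F_{-1}=0$.

By Proposition 8, the triangle inequality and (3),
$$
\mathbb E\big(F_\ell(\sigma)-F_{\ell-1}(\sigma)\big)^2\le(2^{-\ell}+2^{1-\ell})^2\,\mathbb E\,\nu(X^\sigma)^2\le27\cdot4^{-\ell}\nu(X)^2. \tag{4}
$$
For $\ell=0$ this uses the bound $|T(X^\sigma)|\le\nu(X^\sigma)$ from Lemma 1.

**The sketch.** Let $K_\ell$ be the least power of two with
$$
K_\ell\ge54(J+1)\,4^{-\ell}\varepsilon^{-2}.
$$
The right side exceeds $1$, because $4^J<24/\varepsilon^2$. So $K_\ell$ is at most twice the right side.

Consider the linear map
$$
X_v\longmapsto(P_{\ell,v}X_v^\sigma,\ P_{\ell-1,v}X_v^\sigma),
$$
with the second component omitted when $\ell=0$. Its column $i$ depends on $\sigma$ only through a sign $(-1)^{\langle\sigma,\varphi_v(i)\rangle}$. Here $\varphi_v(i)$ equals $(1,i_e,i_e^3)$ in the block of each edge $e\in\partial v$, and is zero elsewhere.

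Use Lemma 4 to maintain $K_\ell$ replicas of this map, with seeds $\sigma_{\ell,\omega}$. All vertices share these seeds, and different levels use independent seeds. The sketch $S_vX_v$ consists of the blocks for vertex $v$ at all levels. The decoder outputs
$$
\widehat T=\sum_{\ell=0}^J\frac1{K_\ell}\sum_\omega\big(F_\ell(\sigma_{\ell,\omega})-F_{\ell-1}(\sigma_{\ell,\omega})\big).
$$

**Error.** Let $\mathcal H$ consist of $h$ and all the matrices $P_{\ell,v}$. Given $\mathcal H$, the summands indexed by $(\ell,\omega)$ are pairwise independent. By (4),
$$
\mathbb E\operatorname{Var}(\widehat T\mid\mathcal H)\le\sum_{\ell=0}^J\frac{27\cdot4^{-\ell}}{K_\ell}\,\nu(X)^2\le\frac{\varepsilon^2}2\nu(X)^2 .
$$
The conditional means telescope, because both occurrences of $F_\ell$ use the same matrices $P_{\ell,v}$. Together with (3), this gives
$$
\mathbb E[\widehat T\mid\mathcal H]-T(X)=\mathbb E[F_J(\sigma)-T(X^\sigma)\mid\mathcal H].
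$$
If $4^J\ge d^\Delta$, this is zero. Otherwise $4^J\ge6/\varepsilon^2$, and by Jensen's inequality its second moment is at most $3\cdot4^{-J}\nu(X)^2\le\frac{\varepsilon^2}2\nu(X)^2$. Adding the two contributions proves (2).

**Resources.** Since $d=O(t)$, level $\ell$ uses
$$
K_\ell\cdot O(4^\ell q_v^2t^7)=O(q_v^2t^7\Lambda\varepsilon^{-2})
$$
rows at vertex $v$. There are $O(\Lambda)$ levels, and $\sum_vq_v^2\le2t\Delta$. This gives the stated number of rows. The replica seeds add $O(t\log(2K_\ell))$ words per level, which is within the bound.

At each of the $O(\log\frac1\varepsilon)$ levels, an update computes the hashed index, the sign and the block address in time $\widetilde O(q_v)$. It then makes at most two updates of the kind in Proposition 8. The total is $\widetilde O(q_v^2)$.

The decoder recovers and processes the replicas one at a time. This takes time $\mathrm{poly}(t/\varepsilon)$ and stays within the stated space. $\blacksquare$

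**Remark (open modes).** The result extends to partial contractions. Sketch each slice obtained by fixing the open indices of a tensor, and decode each output entry. The squared norms of the slices of $X_v$ sum to $\|X_v\|^2$. Summing (2) over the output entries therefore bounds the expected squared Frobenius error by $\varepsilon^2\nu(X)^2$.

## 7. Proof of Theorem 3

We use the standard method of distinguishing two Gaussian distributions.

Draw $x_1,\dots,x_\mu$ independently from $N(0,\frac\theta nI_n)$. At both endpoints of the $k$th matching edge, place the rank-one tensor with factor $x_k$ on that edge and the first basis vector on every other edge. At unmatched vertices, use the first basis vector on every edge. Then
$$
T(X)=\nu(X)=\prod_{k=1}^\mu\|x_k\|^2 .
$$
The variable $T(X)/\theta^\mu$ has mean $1$ and variance
$$
(1+2/n)^\mu-1\le4\mu/n\le\varepsilon^2/100 .
$$
So it lies in $[1-\varepsilon,1+\varepsilon]$ with probability at least $0.99$.

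Let $\gamma=5\varepsilon/\mu$. With probability at least $0.74$, the algorithm's output is

- at most $(1+\varepsilon)^2$ when $\theta=1$;
- at least $(1-\varepsilon)^2(1+5\varepsilon)$ when $\theta=1+\gamma$.

The second threshold exceeds the first by $\varepsilon-10\varepsilon^2+5\varepsilon^3>0$. Hence the two joint distributions of the sketch matrix and the sketch have total variation distance at least $0.48$.

Fix a sketch matrix with $M$ rows. The sketch is an affine function of $(x_1,\dots,x_\mu)$ of rank at most $M$. The Kullback–Leibler divergence between its laws for $\theta=1+\gamma$ and $\theta=1$ is therefore at most
$$
\frac M2\big(\gamma-\ln(1+\gamma)\big)\le\frac{M\gamma^2}4 .
$$
Average over the sketch matrix and apply Pinsker's inequality. This gives $0.48^2\le M\gamma^2/8$, so $M\ge\mu^2/(14\varepsilon^2)$. $\blacksquare$

Theorems 1 and 3 together show that the worst-case size of a linear sketch for tensor network contraction is $t^{\Theta(1)}/\varepsilon^2$. The exact exponent of $t$ remains open.
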